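\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LT}[2]{L^{\mathrm{cl}}_{#1,#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the two-term Berezin inequality on a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Larson's theorem that, on a convex domain, Berezin's bound for the Riesz means of order $\sigma\geq 3/2$ of the Dirichlet Laplacian can be lowered by a multiple of the second Weyl term. The proof keeps one square that Berezin's argument discards and estimates it by Parseval's identity and polar coordinates. It uses no Lieb--Thirring inequality, spectral asymptotics or inner parallel sets, and it applies to every $\sigma>1$. For $\sigma\geq3/2$ it determines the best constant up to a factor less than five.

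In low dimensions the resulting constant is smaller than Larson's. We therefore also recover his lower bound exactly, by a separate self-contained argument.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded open set $\Omega\subset\R^n$, and denote by $0<\lambda_1\leq\lambda_2\leq\ldots$ the eigenvalues of the Dirichlet Laplacian $-\Delta_\Omega$, counted with multiplicity. This note concerns the Riesz means
\[
 \Tr(-\Delta_\Omega-\Lambda)_-^\sigma=\sum_{j\geq1}(\Lambda-\lambda_j)_+^\sigma,\qquad\Lambda>0,
\]
where $x_\pm=\max\{\pm x,0\}$. Their growth in $\Lambda$ is described by the constants
\[
 \LT{\sigma}{n}=\frac1{(2\pi)^n}\int_{\R^n}(1-|\xi|^2)_+^\sigma\,d\xi
 =\frac{\Gamma(\sigma+1)}{(4\pi)^{n/2}\,\Gamma(\sigma+1+n/2)}.
\]
Namely, if $\sigma\geq1$ and $\Omega$ is a Lipschitz domain with volume $|\Omega|$ and surface area $|\partial\Omega|$, then
\begin{equation}\label{eq:Weyl}
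 \Tr(-\Delta_\Omega-\Lambda)_-^\sigma=\LT{\sigma}{n}|\Omega|\Lambda^{\sigma+n/2}
 -\bigl(\tfrac14+o(1)\bigr)\LT{\sigma}{n-1}|\partial\Omega|\Lambda^{\sigma+(n-1)/2}
\end{equation}
as $\Lambda\to\infty$; see~\cite{FL20}. For $\sigma\geq1$ the first term is an upper bound at every $\Lambda$, by a theorem of Berezin~\cite{Berezin} (see also~\cite{LiYau,Laptev}). Larson~\cite[Theorem~1.1]{Larson} showed that for convex $\Omega$ and $\sigma\geq3/2$ a fixed fraction of the second term may be kept as well. Our purpose is to give a short proof of his theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\sigma>1$. There is a constant $C(\sigma,n)>0$ such that, for every bounded convex domain $\Omega\subset\R^n$ with inradius $r$, we have $\Tr(-\Delta_\Omega-\Lambda)_-^\sigma=0$ if $\Lambda\leq\frac{\pi^2}{4r^2}$, and
\begin{equation}\label{eq:main}
 \Tr(-\Delta_\Omega-\Lambda)_-^\sigma\leq\LT{\sigma}{n}|\Omega|\Lambda^{\sigma+n/2}
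 -C(\sigma,n)\LT{\sigma}{n-1}|\partial\Omega|\Lambda^{\sigma+(n-1)/2}
\end{equation}
if $\Lambda>\frac{\pi^2}{4r^2}$. The largest such constant satisfies
\begin{equation}\label{eq:bounds}
 \min\{1,\sigma-1\}\,\frac{n-1+2^{-n}}{n+1}\,U(\sigma,n)\;\leq\; C(\sigma,n)\;\leq\;
 U(\sigma,n):=\frac{\pi\LT{\sigma}{n}}{2n\LT{\sigma}{n-1}}.
\end{equation}
\end{theorem}

For $\sigma\geq3/2$ the two sides of~\eqref{eq:bounds} differ by a factor of at most $24/5$. The upper bound is the one in~\cite{Larson}. The lower bound found there is an integral, which in low dimensions is larger than ours (see Table~\ref{tbl}). So that nothing is lost, we prove that bound too. Here $d\omega$ is the uniform probability measure on the unit sphere $\Sph^{n-1}$.

\begin{theorem}[\cite{Larson}, Section~2]\label{thm:constant}
For $\sigma\geq3/2$ the largest constant in~\eqref{eq:main} satisfies
\[
 C(\sigma,n)\geq\frac{\LT{\sigma}{n}}{2\LT{\sigma}{n-1}}
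 \int_0^\pi\Bigl(1-\frac s\pi\Bigr)^{n-1}
 \biggl(1-\int_{\Sph^{n-1}}\Bigl(1-\frac{\omega_1^2}{s^2}\Bigr)_+^{\sigma+n/2}d\omega\biggr)ds.
\]
\end{theorem}

Corrections to Berezin's inequality go back to Melas~\cite{Melas}, whose term is of lower order than the second term of~\eqref{eq:Weyl}. For $\sigma\geq3/2$ the right order was reached by Weidl~\cite{Weidl} and by Geisinger, Laptev and Weidl~\cite{GLW}. Both papers rest on the sharp operator-valued Lieb--Thirring inequality of Laptev and Weidl~\cite{LW} (see also~\cite{BL00}). Larson's proof combines the trace bound of~\cite{GLW} with his estimate for the perimeter of inner parallel bodies~\cite{LarsonJFA}. A second route passes through a version of~\eqref{eq:Weyl} that is uniform over convex sets. In the amended version of~\cite{LarsonJST}, the results of~\cite{FL20} and of Kova\v{r}\'ik and Weidl~\cite{KW} are combined to cover $\sigma\geq1$, and Frank and Larson~\cite{FL26} reach some exponents below $1$. Our proof does not cover $\sigma\leq1$.

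We return instead to Berezin's argument, which is Jensen's inequality in Fourier space. The defect in Jensen's inequality controls the mass that a band-limited part of an eigenfunction has outside $\Omega$. The closest use of this idea that we know is by Frank, Larson and Pfeiffer~\cite{FLP}. They bound such a mass for one function at a time by an uncertainty principle, and obtain an exponentially small gain on general sets. Our observation is that the \emph{sum} of the masses over all eigenfunctions can be computed exactly, and that it has the size of the boundary. This sum is the squared Hilbert--Schmidt norm of an off-diagonal block. Laptev and Safarov~\cite{LS} used such a norm to bound the defect in Berezin's inequality from above; we use it as a lower bound.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:constant} is needed only for Theorem~\ref{thm:constant}. None of the results cited above is assumed in either section.

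\section{The two-term inequality for convex domains}\label{sec:proof}

Replacing $\Omega$ by $\sqrt\Lambda\,\Omega$ reduces~\eqref{eq:main} to the case $\Lambda=1$ and $r>\pi/2$. Fix $\sigma>1$ and put
\[
 c=\min\{1,\sigma-1\},\qquad a(\xi)=(1-|\xi|^2)_+,\qquad
 G(z)=\frac1{(2\pi)^n}\int_{\R^n}a(\xi)^{\sigma/2}e^{iz\cdot\xi}\,d\xi.
\]
The function $G$ is real and radial, and $\int G^2=\LT{\sigma}{n}$ by Plancherel's theorem. The first lemma does not require convexity.

\begin{lemma}\label{lem:Jensen}
For every bounded open set $\Omega\subset\R^n$,
\[
 \Tr(-\Delta_\Omega-1)_-^\sigma\leq\LT{\sigma}{n}|\Omega|-c\int_{\R^n}G(z)^2\,|\Omega\setminus(\Omega+z)|\,dz.
\]
\end{lemma}

\begin{proof}
For $t,m\geq0$ we have
\begin{equation}\label{eq:scalar}
 t^\sigma\geq m^\sigma+\sigma m^{\sigma-1}(t-m)+c\,(t^{\sigma/2}-m^{\sigma/2})^2.
\end{equation}
Indeed, this is the weighted arithmetic--geometric mean inequality
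\[
 \frac{1-c}{\sigma}\,t^\sigma+\frac{2c}{\sigma}\,(tm)^{\sigma/2}+\frac{\sigma-1-c}{\sigma}\,m^\sigma\geq t\,m^{\sigma-1}.
\]

Let $(u_j)$ be an orthonormal basis of eigenfunctions, extended by zero to $\R^n$, and let $\hat u_j$ be the unitary Fourier transform of $u_j$. Since $\int|\hat u_j|^2=1$ and $\int|\xi|^2|\hat u_j|^2=\lambda_j$, the number $m_j=\int a|\hat u_j|^2$ is at least $(1-\lambda_j)_+$. Take $t=a(\xi)$ and $m=m_j$ in~\eqref{eq:scalar}, and integrate against $|\hat u_j|^2$. The linear term vanishes, so Plancherel's theorem gives
\begin{align*}
 \int_{\R^n}a^\sigma|\hat u_j|^2\,d\xi
 &\geq m_j^\sigma+c\int_{\R^n}|G*u_j-m_j^{\sigma/2}u_j|^2\,dx\\
 &\geq(1-\lambda_j)_+^\sigma+c\int_{\R^n\setminus\Omega}|G*u_j|^2\,dx,
\end{align*}
where we used that $u_j=0$ outside $\Omega$. By Parseval's identity in $L^2(\Omega)$,
\[
 \sum_j|\hat u_j(\xi)|^2=\frac{|\Omega|}{(2\pi)^n},\qquad
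 \sum_j|G*u_j(x)|^2=\int_\Omega G(x-y)^2\,dy.
\]
Summing over all $j$ and substituting $z=y-x$ proves the lemma.
\end{proof}

To turn the remainder into a surface area we write
\[
 \Omega^z=(\Omega+z/2)\cap(\Omega-z/2),\qquad\Phi(s)=1-\Bigl(1-\frac{|s|}\pi\Bigr)_+^n.
\]
By translation, $|\Omega\setminus(\Omega+z)|=|\Omega|-|\Omega^z|$.

\begin{lemma}\label{lem:cone}
Let $\Omega\subset\R^n$ be a bounded convex domain with inradius $r\geq\pi/2$, and let $\mu$ be a rotation-invariant probability measure on $\R^n$. Then
\[
 \int|\Omega\setminus(\Omega+z)|\,d\mu(z)\geq\frac{\pi}{2n}\,|\partial\Omega|\int\Phi(z_1)\,d\mu(z).
\]
\end{lemma}

\begin{proof}
Put the origin at the centre of a largest inscribed ball. At almost every $y\in\partial\Omega$ there is an outer unit normal $\nu(y)$, and $h(y):=y\cdot\nu(y)\geq r\geq\pi/2$. The polar coordinates $x=\rho y$, with $0<\rho<1$ and $y\in\partial\Omega$, have volume element $\rho^{n-1}h(y)\,d\rho\,dS(y)$. Let $t=(1-\rho)h(y)$, which is the distance from $x$ to the supporting hyperplane at $y$. The volume element becomes $(1-t/h(y))^{n-1}\,dt\,dS(y)$.

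If $t\leq|z\cdot\nu(y)|/2$, then one of the points $x\pm z/2$ lies on or beyond that hyperplane, so $x\notin\Omega^z$. Since $\Omega^z\subset\Omega$ by convexity,
\[
 |\Omega|-|\Omega^z|\geq\int_{\partial\Omega}\int_0^{|z\cdot\nu(y)|/2}\Bigl(1-\frac{2t}\pi\Bigr)_+^{n-1}dt\,dS(y)
 =\frac\pi{2n}\int_{\partial\Omega}\Phi(z\cdot\nu(y))\,dS(y).
\]
Now integrate with respect to $\mu$, under which $z\cdot\nu(y)$ has the same distribution as $z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:Jensen} and~\ref{lem:cone}, with $d\mu=G^2\,dz/\LT{\sigma}{n}$, give~\eqref{eq:main} with the constant
\[
 c\,U(\sigma,n)\int\Phi(z_1)\,d\mu(z).
\]
It is positive, because $\mu$ has a density and $\Phi(s)>0$ for $s\neq0$.

Next we prove~\eqref{eq:bounds}. The Fourier transform of $G^2$ is a multiple of $a^{\sigma/2}*a^{\sigma/2}$, which vanishes for $|\xi|\geq2$. Hence $\int e^{2ikz_1}\,d\mu=0$ for every integer $k\neq0$. By uniform approximation, the $\mu$-integral of any continuous $\pi$-periodic function of $z_1$ is its mean over a period. Therefore
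\[
 \int\Phi(z_1)\,d\mu\geq\int\Phi\bigl(\dist(z_1,\pi\mathbb Z)\bigr)\,d\mu
 =\frac2\pi\int_0^{\pi/2}\Phi(s)\,ds=\frac{n-1+2^{-n}}{n+1},
\]
which is the lower bound. For the upper bound we use, as in~\cite{Larson}, that the right-hand side of~\eqref{eq:main} cannot be negative. Take a ball of radius $\pi/2$, for which $|\Omega|=\frac\pi{2n}|\partial\Omega|$, and let $\Lambda\downarrow1$.

The assertion for $\Lambda\leq\frac{\pi^2}{4r^2}$ is the classical inequality $\lambda_1\geq\frac{\pi^2}{4r^2}$ of Hersch and Protter~\cite{Hersch,Protter}. We recall the standard proof. The support of any $u\in C_0^\infty(\Omega)$ lies in the interior of a convex polytope $P\subset\Omega$. For a facet $F$, let $P_F$ be the convex set of points of $P$ for which the hyperplane of $F$ is a nearest facet hyperplane. These sets partition $P$ up to a null set. If $x\in P_F$ has distance $t$ from that hyperplane, then the closed ball of radius $t$ about $x$ lies in $P$. So $t\leq r$, and the foot of the perpendicular lies in $F\subset P_F$. Thus $P_F$ is a union of segments normal to $F$, of length at most $r$, which start where $u=0$. On each of them $\int|u'|^2\geq\frac{\pi^2}{4r^2}\int|u|^2$. Integrating over $F$ and summing over the facets gives $\int|\nabla u|^2\geq\frac{\pi^2}{4r^2}\int|u|^2$.
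\end{proof}

\section{Larson's bound for the constant}\label{sec:constant}

Table~\ref{tbl} compares the bounds in Theorems~\ref{thm:main} and~\ref{thm:constant}.

\begin{table}[ht]
\begin{tabular}{|l|l|ccccc|}
\hline
 & & $n=2$ & $n=3$ & $n=4$ & $n=5$ & $n=6$\\
\hline
 & lower bound in~\eqref{eq:bounds} & 0.0277 & 0.0217 & 0.0175 & 0.0144 & 0.0121\\
$\sigma=3/2$ & Theorem~\ref{thm:constant} & 0.0846 & 0.0538 & 0.0391 & 0.0305 & 0.0247\\
 & $U(\sigma,n)$ & 0.1334 & 0.0819 & 0.0572 & 0.0430 & 0.0339\\
\hline
 & lower bound in~\eqref{eq:bounds} & 0.0511 & 0.0404 & 0.0328 & 0.0273 & 0.0230\\
$\sigma=2$ & Theorem~\ref{thm:constant} & 0.0808 & 0.0515 & 0.0375 & 0.0293 & 0.0239\\
 & $U(\sigma,n)$ & 0.1228 & 0.0762 & 0.0537 & 0.0407 & 0.0323\\
\hline
\end{tabular}
\vspace{4pt}
\caption{Bounds for $C(\sigma,n)$. The last two rows of each block are taken from~\cite[Table~1]{Larson}.}\label{tbl}
\end{table}

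To obtain the larger values we keep Lemma~\ref{lem:cone} and replace Lemma~\ref{lem:Jensen} by a reduction to one dimension, as in~\cite{Weidl,GLW}. This takes two known lemmas, for which we give short proofs. Each needs to be proved only for its smallest exponent. The other exponents then follow from the formula $\LT{\sigma}{1}=\Gamma(\sigma+1)/(\sqrt{4\pi}\,\Gamma(\sigma+3/2))$ and the beta integral used by Aizenman and Lieb~\cite{AL},
\[
 \frac{(\Lambda-E)_+^{\gamma+\alpha}}{\Gamma(\gamma+\alpha+1)}
 =\int_0^\infty\frac{(\Lambda-\tau-E)_+^\gamma}{\Gamma(\gamma+1)}\,\frac{\tau^{\alpha-1}}{\Gamma(\alpha)}\,d\tau,\qquad\alpha,\gamma>0.
\]

The first lemma is a consequence of the Laptev--Weidl inequality~\cite{LW}. We prove it directly by completing a square with a cumulative mass matrix. Read and Schulz~\cite{RS} used this device for the exponent one, extending an argument of Benguria and Loss~\cite{BL04}. To our recollection, a weighted matrix path like the one below also occurs in~\cite{OAI}, which treats exponents between $1/2$ and $3/2$, and we claim no priority for it.

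\begin{lemma}\label{lem:slice}
Let $\Omega\subset\R^n$, $n\geq2$, be bounded and open, with slices $\Omega(t)=\{y\in\R^{n-1}:(t,y)\in\Omega\}$. For $\sigma\geq3/2$ and $\Lambda>0$,
\[
 \Tr(-\Delta_\Omega-\Lambda)_-^\sigma\leq\LT{\sigma}{1}\int_\R\Tr(-\Delta_{\Omega(t)}-\Lambda)_-^{\sigma+1/2}\,dt.
\]
\end{lemma}

Empty slices contribute zero, and the integrand is lower semicontinuous by the min-max principle.

\begin{proof}
Let $\sigma=3/2$, so that $\LT{\sigma}{1}=3/16$. Let $u_1,\ldots,u_N$ be real orthonormal eigenfunctions for the eigenvalues below $\Lambda$, extended by zero. Put $\kappa_j=\sqrt{\Lambda-\lambda_j}$ and $K=\diag(\kappa_j)$. The left-hand side is $\Tr K^3$.

Define $V(t)\colon\R^N\to L^2(\R^{n-1})$ by $V(t)e_j=\sqrt{\kappa_j}\,u_j(t,\cdot)$. This is a compactly supported $H^1$ function of $t$. Set
\[
 Q=V^*V,\qquad M(t)=-K+2\int_{-\infty}^tQ(s)\,ds.
\]
By orthonormality the symmetric matrix $M$ runs from $-K$ to $K$. Also $(\Tr M^3)'=6\Tr(QM^2)$. Using the Hilbert--Schmidt norm and integrating by parts, we find
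\begin{equation}\label{eq:square}
\begin{aligned}
 0\leq\int\|V'+VM\|^2\,dt&=\int\bigl(\|V'\|^2+\Tr(Q'M)+\Tr(QM^2)\bigr)\,dt\\
 &=\int\bigl(\|V'\|^2-2\Tr Q^2\bigr)\,dt+\tfrac13\Tr K^3.
\end{aligned}
\end{equation}

For almost every $t$ each $u_j(t,\cdot)$ belongs to $H_0^1(\Omega(t))$. Let $(\phi_i)$ be an orthonormal eigenbasis of $-\Delta_{\Omega(t)}$ with eigenvalues $\eta_i$, and let $b_i=\langle\phi_i,VV^*\phi_i\rangle\geq0$. Then $\Tr Q^2=\|VV^*\|^2\geq\sum_ib_i^2$, and
\[
 \Tr K^3=\sum_j\kappa_j\Bigl(\Lambda-\int_\Omega|\nabla u_j|^2\Bigr)
 =\int\Bigl(\sum_i(\Lambda-\eta_i)b_i-\|V'\|^2\Bigr)dt.
\]
Add~\eqref{eq:square} and use that $(\Lambda-\eta_i)b_i\leq2b_i^2+\frac18(\Lambda-\eta_i)_+^2$. This gives $\frac23\Tr K^3\leq\frac18\int\sum_i(\Lambda-\eta_i)_+^2\,dt$, as required.
\end{proof}

\begin{lemma}[\cite{GLW}, Section~2]\label{lem:interval}
Let $J$ be a bounded open interval and $d(t)=\dist(t,\partial J)$. For $\sigma\geq1$ and $\Lambda>0$,
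\[
 \Tr(-\Delta_J-\Lambda)_-^\sigma\leq\LT{\sigma}{1}\int_J\Bigl(\Lambda-\frac1{4d(t)^2}\Bigr)_+^{\sigma+1/2}dt.
\]
\end{lemma}

\begin{proof}
Let $\sigma=1$, scale so that $\Lambda=1$, and write $|J|=\pi A$. The left-hand side is $\sum_{j\geq1}(1-j^2/A^2)_+$, so we may assume that $A>1$. With $y=\lfloor A\rfloor+\frac12$ this sum equals
\[
 \Bigl(1+\frac1{12A^2}\Bigr)y-\frac{y^3}{3A^2}-\frac12
 \leq\frac{2A}3\Bigl(1+\frac1{12A^2}\Bigr)^{3/2}-\frac12
 \leq\frac{2A}3-\frac12+\frac1{11A}.
\]
Here we maximized over $y>0$, and then used the mean value theorem and $\sqrt{13/12}<12/11$.

Put $g(s)=1-(1-s^{-2})_+^{3/2}$. Integration by parts gives $\int_0^\infty g=3\int_0^1\sqrt{1-v^2}\,dv=3\pi/4$, and the mean value theorem gives $g(s)\geq\sqrt2\,s^{-2}$ for $s\geq3$. The right-hand side in the lemma is therefore
\[
 \frac2{3\pi}\int_0^{\pi A}(1-g)\,ds=\frac{2A}3-\frac12+\frac2{3\pi}\int_{\pi A}^\infty g\,ds
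 \geq\frac{2A}3-\frac12+\frac{2\sqrt2}{3\pi^2A}.
\]
Since $22\sqrt2>30>3\pi^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
For a bounded convex domain $\Omega$ and $\omega\in\Sph^{n-1}$, let $d(x,\omega)$ be the distance from $x$ to $\partial\Omega$ along the line $x+\R\omega$. The two lemmas yield the trace bound of~\cite{GLW},
\begin{equation}\label{eq:GLW}
 \Tr(-\Delta_\Omega-1)_-^\sigma\leq\LT{\sigma}{n}\int_\Omega f\bigl(2d(x,\omega)\bigr)\,dx,
 \qquad f(s)=(1-s^{-2})_+^{\sigma+n/2},
\end{equation}
for all $\sigma\geq3/2$, by induction on $n$. The case $n=1$ is Lemma~\ref{lem:interval}. For the inductive step, apply Lemma~\ref{lem:slice} with slices parallel to $\omega$ and use $\LT{\sigma}{1}\LT{\sigma+1/2}{n-1}=\LT{\sigma}{n}$.

The function $f$ is a continuous distribution function on $(0,\infty)$, and $2d(x,\omega)>s$ holds exactly when $x\in\Omega^{s\omega}$. So the integral in~\eqref{eq:GLW} equals $\int|\Omega^{s\omega}|\,df(s)$. Let $\mu$ be the distribution of $z=s\omega$ under $df(s)\,d\omega$. Averaging~\eqref{eq:GLW} over $\omega$ gives
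\[
 \Tr(-\Delta_\Omega-1)_-^\sigma\leq\LT{\sigma}{n}|\Omega|-\LT{\sigma}{n}\int|\Omega\setminus(\Omega+z)|\,d\mu(z).
\]
By Lemma~\ref{lem:cone},
\[
 C(\sigma,n)\geq U(\sigma,n)\int\Phi(z_1)\,d\mu
 =\frac{\LT{\sigma}{n}}{2\LT{\sigma}{n-1}}\int_0^\pi\Bigl(1-\frac s\pi\Bigr)^{n-1}\mu\{|z_1|>s\}\,ds.
\]
As $\mu\{|z_1|>s\}=1-\int_{\Sph^{n-1}}f(s/|\omega_1|)\,d\omega$, this is the stated bound.
\end{proof}

\end{document}
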